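\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\ra}{\rightarrow}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A simplex and a sphere: a short proof]
{A short proof of the phase transition on the intersection of a simplex and a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee showed that a random point on the intersection of a simplex and a sphere has asymptotically independent coordinates, and that one coordinate becomes very large once the radius passes a critical value. We give a short proof of his theorems, error bounds included. It works on the intersection itself, with no thickening and no local limit theorem.
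\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Fix $b>1$, write $\rr_+=(0,\infty)$, and for an integer $n>b$ let
\[
K := {\textstyle\{x\in \rr_+^n: \sum_1^n x_i = n, \ \sum_1^n x_i^2 = nb\}.}
\]
This is a non-empty open piece of a sphere of dimension $n-2$. Choose $X=(X_1,\ldots,X_n)$ according to the normalized surface measure on $K$, and denote its two largest coordinates by $M\ge M_2$. Chatterjee \cite{chatterjee} proved that the behavior of $X$ as $n\ra\infty$ changes at $b=2$. The purpose of this note is to give a simpler proof of his three theorems. The first says that no coordinate stands out when $b\le 2$.

\begin{thm}\label{thm1}
Let $1<b\le 2$. For exactly one pair $(r,s)\in\rr^2$, there is a probability density on $[0,\infty)$ proportional to $\exp(-rx^2-sx)$ whose first two moments are $1$ and $b$. If $Z_1,Z_2,\ldots$ are independent with this density, then for each fixed $k$, as $n\ra\infty$:
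\begin{enumerate}
\item[$(a)$] The law of $(X_1,\ldots,X_k)$ tends to that of $(Z_1,\ldots,Z_k)$.
\item[$(b)$] So does every joint moment.
\item[$(c)$] For $b<2$, $\pp(M>C\sqrt{\log n})\ra 0$ for some $C=C(b)$.
\item[$(d)$] For $b=2$, $\pp(M>C\log n)\ra 0$ for some constant $C$.
\end{enumerate}
\end{thm}

Past $b=2$ the limit law stops changing, and a single coordinate absorbs the surplus in the sum of squares.

\begin{thm}\label{thm2}
Let $b>2$, and let $Z_1,Z_2,\ldots$ be independent $Exp(1)$ variables. Then for each fixed $k$, as $n\ra\infty$:
\begin{enumerate}
\item[$(a)$] The law of $(X_1,\ldots,X_k)$ tends to that of $(Z_1,\ldots,Z_k)$.
\item[$(b)$] The second moments do not follow: $\ee(X_1^2)=b>2=\ee(Z_1^2)$.
\item[$(c)$] $M^2/n\ra b-2$ in probability, so that the squares of the remaining coordinates add up to $(2+o(1))n$ with probability tending to one.
\item[$(d)$] $M_2^2/n\ra 0$ in probability.
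\end{enumerate}
\end{thm}

The third theorem gives rates. In \cite{chatterjee} it is stated for distribution functions, with $k$ in place of $\sqrt{k}$. Our argument yields the following stronger form at no extra cost.

\begin{thm}\label{thm3}
For $1\le k\le n$, let
\[
d_{n,k} := \sup_A \bigl|\pp((X_1,\ldots,X_k)\in A)-\pp((Z_1,\ldots,Z_k)\in A)\bigr|,
\]
where $A$ runs over the Borel subsets of $\rr^k$. There is $C=C(b)$ such that
\[
d_{n,k}\le C\sqrt{\frac{k\log n}{n}} \ \text{ if } b\le 2, \qquad d_{n,k}\le C\sqrt{k}\,n^{-1/4} \ \text{ if } b>2.
\]
\end{thm}

All three theorems will be read off from one inequality. Let $L_n\in[1,\infty]$ be the least number such that
\begin{equation}\label{dom}
\ee f(X_1,\ldots,X_{n-3})\le L_n\, \ee f(Z_1,\ldots,Z_{n-3}) \ \text{ for all Borel } f\ge 0.
\end{equation}
We show that $L_n$ is at most polynomial in $n$ when $b\le 2$, and at most $\exp((1+o(1))\sqrt{(b-2)n})$ when $b>2$. Three coordinates are dropped because Archimedes' theorem then bounds the density of the others, up to a factor of order $n$, by the reciprocal of the area of $K$. To bound that area from below, we pass to the cone over $K$. The cone is cut out by a single equation, so it can be reached by moving a single coordinate, and the intermediate value theorem shows that this is possible often enough. The only limit theorems needed are the weak law of large numbers and the one-dimensional central limit theorem.

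The plan of comparing $X$ with independent variables, and of beating the price of the comparison with a tail bound, is that of \cite{chatterjee}. There the comparison goes through a thickening of $K$, a map back to $K$, Lipschitz test functions and a two-dimensional local limit theorem, and localization is proved by controlling the number and the sum of the large coordinates. None of these steps is used here.

The transition was first described by Rumpf \cite{rumpf}, and was studied further in the physics literature by Szavits-Nossan, Evans and Majumdar \cite{sem}. The classical route to results like Theorem \ref{thm1} is through local limit theorems, as in Diaconis and Freedman \cite{df}; it can give better rates, and we do not claim that ours are sharp. Nam \cite{nam} treats general constraints by large deviations, for shells whose width goes to zero only after $n\ra\infty$. For $b>2$, Arezzo and Scardicchio \cite{as} have recently bounded the microcanonical volume of $K$ on both sides. Their lower bound is more precise than the one needed here. It integrates out the large coordinate and uses a pointwise estimate for the joint density of the sum and the sum of squares of the others.

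The individual devices below are not new. For probabilistic forms of Archimedes' theorem, see Barthe, Gu\'edon, Mendelson and Naor \cite{bgmn}. Lemma \ref{blocks} is Csisz\'ar's block argument \cite{csiszar}, written with exponential moments instead of entropy. Resampling one coordinate at a time is familiar from the Efron--Stein inequality \cite{es}, and the case $b\le 2$ of Lemma \ref{cross} is a crude relative of the isoperimetric inequality of Bobkov and Houdr\'e \cite{bh}. The truncated exponential moment in Section \ref{sec2} is a standard tool for heavy tails; see Nagaev \cite{nagaev}.

\section{Preliminaries}\label{prelim}
The letter $C$ stands for positive constants that depend only on $b$ and may vary between occurrences. Until Section \ref{sec3}, $n$ is assumed large in terms of $b$. Integrals over surfaces are taken with respect to surface measure, and $|K|$ is the area of $K$. (The law of $X$ may also be defined as a limit over thin shells, as in \cite{chatterjee}. The two definitions agree by the coarea formula, because the gradients of the two constraints have constant Gram determinant on $K$.)

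We begin with the limit law. As in \cite{chatterjee}, it is found by scaling and continuity.

\begin{lmm}\label{exist}
For $1<b\le 2$, the pair $(r,s)$ of Theorem \ref{thm1} exists and is unique. It equals $(0,1)$ if $b=2$, and $r>0$ if $b<2$.
\end{lmm}
\begin{proof}
For $t\ge 0$, let $W_t$ have density proportional to $e^{-x-t(x-1)^2}$ on $[0,\infty)$. The ratio $\beta(t):=\ee(W_t^2)/(\ee W_t)^2$ is continuous, and $\beta(0)=2$. Substituting $x=1+y/\sqrt{t}$ shows that $\ee(W_t)$ and $\ee(W_t^2)$ tend to $1$ as $t\ra\infty$. Hence $\beta(t)=b$ for some $t$, where $t>0$ if $b<2$ and we take $t=0$ if $b=2$. The density of $W_t/\ee(W_t)$ is as required.

If $p$ and $\tilde p$ are two such densities, then $\log(p/\tilde p)$ is a polynomial of degree at most two, so $\int (p-\tilde p)\log(p/\tilde p)=0$. The integrand is positive wherever $p\ne\tilde p$, so $p=\tilde p$.
\end{proof}

For $b>2$, put $(r,s):=(0,1)$ and $q:=\sqrt{b-2}$. Then for every $b$ the $Z_i$ have the bounded density $p(x)=p(0)e^{-rx^2-sx}$ on $[0,\infty)$, with $r\ge 0$. Two properties of $p$ will be used. First,
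\begin{equation}\label{parts}
2rb+s=1.
\end{equation}
This is trivial if $b>2$, and otherwise it is the identity $\int_0^\infty (xp(x))'\,dx=0$. Second, integrating the inequality $p(t+y)\le p(t)p(y)/p(0)$ over $y\ge 0$ gives
\begin{equation}\label{tail}
\pp(Z_1\ge t)\le p(t)/p(0)=e^{-rt^2-st} \ \text{ for } t\ge 0.
\end{equation}
Write $Z:=(Z_1,\ldots,Z_n)$ and $p_m(x):=p(x_1)\cdots p(x_m)$. The function $p_n$ is constant on $K$, and we call its value $\kappa$.

Finally, we recall Archimedes' theorem. \emph{Take a sphere of radius $R$ in a Euclidean space of dimension $d+2$, and a $d$-dimensional affine subspace through its center. Orthogonal projection onto the subspace carries surface measure to $2\pi R$ times Lebesgue measure on the ball of radius $R$.} Indeed, in the coordinates $(y,\rho\cos\varphi,\rho\sin\varphi)$ with $\rho=\sqrt{R^2-|y|^2}$, the area element is $\rho\sqrt{1+|\nabla\rho|^2}\,dy\,d\varphi=R\,dy\,d\varphi$.

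\section{From the surface to a product measure}\label{surface}
This section bounds $L_n$ in terms of a quantity that involves only independent variables. For $x\in\rr^n$ let
\[
Q(x):=\frac{1}{n}\sum_{i=1}^n x_i^2-b\biggl(\frac{1}{n}\sum_{i=1}^n x_i\biggr)^2,
\]
so that the cone over $K$ is
\[
\Gamma:=\{\lambda x:\lambda>0,\ x\in K\}=\{x\in\rr_+^n: Q(x)=0\}.
\]
For $y\in\rr_+^{n-1}$, let $\tau(y)$ be the smallest positive root of the quadratic polynomial $t\mapsto Q(t,y)$, or $\infty$ if it has none. With $p(\infty):=0$, define
\[
Y:=(Z_2,\ldots,Z_n), \qquad \gamma_n:=\ee\, p(\tau(Y)).
\]

\begin{prop}\label{main}
$L_n\le Cn^{3/2}/\gamma_n$.
\end{prop}
\begin{proof}
We first bound $|K|$ from below. The cone $\Gamma$ contains the point $(\tau(y),y)$ whenever $\tau(y)<\infty$, and deleting the first coordinate does not increase area. Therefore
\[
\gamma_n=\int_{\rr_+^{n-1}}p(\tau(y))p_{n-1}(y)\,dy\le\int_\Gamma p_n=\sqrt{nb}\int_K\int_0^\infty p_n(\lambda x)\lambda^{n-2}\,d\lambda\,dx,
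\]
where the last step uses polar coordinates and the fact that $|x|=\sqrt{nb}$ on $K$. By \eqref{parts} and $\lambda^2-1\ge 2(\lambda-1)$, for $x\in K$ we have
\[
p_n(\lambda x)=\kappa\, e^{-nrb(\lambda^2-1)-ns(\lambda-1)}\le \kappa\, e^{-n(\lambda-1)}.
\]
Since $\lambda\le e^{\lambda-1}$, the inner integral is at most $\kappa\int_0^\infty e^{-2(\lambda-1)}d\lambda\le 4\kappa$. Thus
\begin{equation}\label{area}
\gamma_n\le 4\sqrt{nb}\,\kappa\,|K|.
\end{equation}

Next, $K$ lies in the sphere with center $\one=(1,\ldots,1)$ and radius $R=\sqrt{n(b-1)}$ in the hyperplane $\{\sum x_i=n\}$. Apply Archimedes' theorem to the subspace $F$ of this hyperplane on which $x_{n-2}=x_{n-1}=x_n$. Projecting onto $F$ averages the last three coordinates and leaves the others unchanged. When $F$ is parametrized by the first $n-3$ coordinates, the Gram matrix is $I+\frac13 J$, with $J$ the matrix of ones, and its determinant is $n/3$. So $(X_1,\ldots,X_{n-3})$ has a density, which by \eqref{area} is at most
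\[
\frac{2\pi R\sqrt{n/3}}{|K|}\le \frac{Cn^{3/2}}{\gamma_n}\,\kappa.
\]
This density vanishes except at points $(x_1,\ldots,x_{n-3})$ with $x\in K$, and at such points $\kappa=p_n(x)\le(\sup p)^3\,p_{n-3}(x_1,\ldots,x_{n-3})$.
\end{proof}

\section{From many coordinates to a few}
A weak comparison for $n-3$ coordinates gives a strong one for $k$ coordinates, because $X$ is exchangeable. We use Hoeffding's lemma \cite{hoeffding}: if $0\le\xi\le1$, then $\ee e^{\theta(\xi-\ee\xi)}\le e^{\theta^2/8}$ for all real $\theta$.

\begin{lmm}\label{blocks}
If $1\le k\le n-3$, then $d_{n,k}^2\le k(\log L_n)/(n-3)$.
\end{lmm}
\begin{proof}
Fix a Borel set $A\subseteq\rr^k$. Let $a$ and $a+\delta$ be the probabilities that $(Z_1,\ldots,Z_k)$ and $(X_1,\ldots,X_k)$, respectively, lie in $A$. Among the first $n-3$ indices choose $\ell:=\lfloor(n-3)/k\rfloor$ disjoint blocks of length $k$, and let $N(x)$ count the blocks of $x$ that lie in $A$. Then $\ee N(X)=\ell(a+\delta)$. Jensen's inequality, \eqref{dom} and Hoeffding's lemma give
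\[
e^{\theta\ell\delta}\le\ee e^{\theta(N(X)-\ell a)}\le L_n\,\ee e^{\theta(N(Z)-\ell a)}\le L_n e^{\ell\theta^2/8}.
\]
With $\theta=4\delta$ this reads $2\ell\delta^2\le\log L_n$, and $2\ell\ge(n-3)/k$.
\end{proof}

\section{A crossing lemma}
It remains to bound $\gamma_n$ from below. We do this by finding two values of the first coordinate at which $Q$ has opposite signs.

\begin{lmm}\label{cross}
If $b\le 2$, then $\gamma_n\ge 1/(Cn)$. If $b>2$ and $u>q$, then $\gamma_n\ge\frac12e^{-u\sqrt n}$ for all large $n$.
\end{lmm}
\begin{proof}
Let $b\le 2$, and write
\[
Q(Z)=\frac1n\sum_{i=1}^n(Z_i^2-2bZ_i+b)-b\biggl(\frac1n\sum_{i=1}^n(Z_i-1)\biggr)^2.
\]
The terms of the first sum have mean zero and finite positive variance, and the square has expectation $O(1/n)$. By the central limit theorem, $\pp(Q(Z)<0)\ra1/2$. So if $Z'$ is an independent copy of $Z$, the event $Q(Z)<0\le Q(Z')$ has probability at least $1/5$ for large $n$.

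Turn $Z$ into $Z'$ by replacing one coordinate at a time. On the above event, $Q$ goes from negative to non-negative at one of the $n$ steps. Since $Q$ is symmetric, each step has the same probability of doing so as the first. If the first step does so, then $Q(\cdot,Y)$ has a root between $Z_1$ and $Z_1'$, so one of these is at least $\tau(Y)$. Conditioning on $Y$ and using \eqref{tail}, we obtain
\[
\frac1{5n}\le\pp\bigl(Q(Z_1,Y)<0\le Q(Z_1',Y)\bigr)\le2\,\pp(Z_1\ge\tau(Y))\le\frac{2\gamma_n}{p(0)}.
\]

Now let $b>2$. By the law of large numbers, $Q(0,Y)\ra-q^2<0$ and $Q(u\sqrt n,Y)\ra u^2-q^2>0$ in probability. Hence $\pp(\tau(Y)\le u\sqrt n)\ra1$, and the claim follows because $p(t)=e^{-t}$.
\end{proof}

Together with Proposition \ref{main}, this gives
\begin{equation}\label{cost}
L_n\le Cn^{5/2} \ \text{ if } b\le2, \qquad \log L_n\le(q+o(1))\sqrt n \ \text{ if } b>2.
\end{equation}

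\section{Proof of Theorem \ref{thm1}}
Here $1<b\le2$. The assertion about $(r,s)$ is Lemma \ref{exist}.

\begin{proof}[Proof of part $(a)$]
By Lemma \ref{blocks} and \eqref{cost}, $d_{n,k}\le C\sqrt{k(\log n)/n}$.
\end{proof}

\begin{proof}[Proof of parts $(c)$ and $(d)$]
By \eqref{dom}, \eqref{tail} and \eqref{cost}, for $t\ge0$,
\begin{equation}\label{max}
\pp(M>t)\le n\,\pp(X_1>t)\le Cn^{7/2}e^{-rt^2-st}.
\end{equation}
Take $t=2\sqrt{(\log n)/r}$ if $b<2$, and $t=4\log n$ if $b=2$.
\end{proof}

\begin{proof}[Proof of part $(b)$]
Let $f$ be a monomial of degree $d$ in the first $k$ coordinates. Put $t:=(\log n)^2$, and let $f_t$ equal $f$ when these coordinates all lie in $[0,t]$, and zero otherwise. Since $0\le f_t\le t^d$ and $M\le n$,
\[
|\ee f(X)-\ee f_t(Z)|\le t^d d_{n,k}+n^d\,\pp(M>t).
\]
Both terms tend to zero, by the bound in part $(a)$ and by \eqref{max}. Also $\ee f_t(Z)\ra\ee f(Z)$ by monotone convergence.
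\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec2}
Here $b>2$, and the $Z_i$ are exponential.

\begin{proof}[Proof of parts $(a)$ and $(b)$]
By Lemma \ref{blocks} and \eqref{cost}, $d_{n,k}\le C\sqrt k\,n^{-1/4}$. Exchangeability gives $\ee(X_1^2)=b$.
\end{proof}

\begin{proof}[Proof of parts $(c)$ and $(d)$]
Fix $0<u<v<q$. We first show that
\begin{equation}\label{lower}
\pp(M\le u\sqrt n)\ra0.
\end{equation}
In this step $C$ may also depend on $u$ and $v$. Let $\theta:=1/(v\sqrt n)$ and $h(x):=e^{\theta x^2}1_{\{x\le u\sqrt n\}}$. We have $e^y\le1+y+y^2e^y$ for $y\ge0$, and $\theta x^2\le ux/v$ for $0\le x\le u\sqrt n$. As $u/v<1$, it follows that
\[
\ee h(Z_1)\le1+2\theta+\theta^2\,\ee(Z_1^4e^{uZ_1/v})\le e^{2\theta+C/n}.
\]
The event $B:=\{X_{n-2}^2+X_{n-1}^2+X_n^2>\sqrt n\}$ has probability at most $3b/\sqrt n$. If $M\le u\sqrt n$ and $B$ fails, then $h(X_1)\cdots h(X_{n-3})\ge e^{\theta(nb-\sqrt n)}$. So by Markov's inequality and \eqref{dom},
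\[
\pp(M\le u\sqrt n)-\pp(B)\le L_n\,e^{-\theta(nb-\sqrt n)}e^{2\theta n+C}\le CL_n\,e^{-q^2\sqrt n/v}.
\]
Since $q^2/v>q$, the right side tends to zero by \eqref{cost}. This proves \eqref{lower}.

The matching upper bound comes from part $(a)$. For any $t>0$,
\[
M^2+M_2^2\le2t^2+\sum_{i=1}^n\bigl(X_i^2-\min\{X_i,t\}^2\bigr),
\]
because the $i$th summand is non-negative and at least $X_i^2-t^2$. Take expectations, divide by $n$, and let first $n$ and then $t$ go to infinity. The result is
\begin{equation}\label{upper}
\limsup_{n\ra\infty}\frac{\ee(M^2+M_2^2)}{n}\le b-\ee(Z_1^2)=q^2.
\end{equation}
Now let $D:=M^2/n-q^2$. Its negative part $D^-$ is bounded by $q^2$, and tends to zero in probability since \eqref{lower} holds for every $u<q$. Thus $\ee(D^-)\ra0$, and by \eqref{upper},
\[
\ee|D|+\ee(M_2^2/n)=\ee(D+M_2^2/n)+2\,\ee(D^-)\le o(1).
\]
So $M^2/n\ra b-2$ and $M_2^2/n\ra0$ in $L^1$, hence in probability. The last assertion of $(c)$ follows from $\sum X_i^2=nb$.
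\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec3}
When $n$ exceeds some $n_0(b)$ and $k\le n-3$, the two bounds were obtained in the proofs of part $(a)$ of Theorems \ref{thm1} and \ref{thm2}. In all other cases, $\sqrt{k(\log n)/n}$ and $\sqrt k\,n^{-1/4}$ are bounded below by a positive number depending only on $b$. Since $d_{n,k}\le1$, it suffices to enlarge $C$. \qed

\end{document}
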